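# State-Operator Correspondence in Interacting Celestial Conformal Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The celestial state-operator correspondence and its BPZ inner product are extended from free particles to interacting theories with any number of incoming and outgoing particles. The inner product is built from the full $\mathcal S$-matrix, needs no shadow transform, and is compatible with all ten Poincaré generators. We show that it is nondegenerate. A state on a circle then determines the insertions that created it, and insertions in an arbitrarily small disc create a weakly dense set of states. For Einstein gravity with minimally coupled massless bosons this is proved to all orders of perturbation theory, with an explicit inversion formula. At finite coupling it is reduced to a one-particle statement, assuming the soft graviton theorem and cluster decomposition. For a local theory of a massive scalar particle it is proved nonperturbatively whenever there is any elastic scattering. The shadow product reappears as the overlap of one northern particle with three southern ones.

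## 1 Introduction

Lorentz transformations of 4D Minkowski space act conformally on the celestial sphere. In a basis of boost eigenstates, scattering amplitudes therefore take the form of correlators in a 2D celestial conformal field theory (CCFT) [1,2]. In an ordinary CFT any correlator can be cut along a circle and read as the inner product of two states, and the state remembers the operator that produced it. One would like to know whether CCFT shares this property.

Crawley, Miller, Narayanan and Strominger [3] proposed that it does. They assigned "northern" and "southern" states to insertions in the two hemispheres and applied the construction of Belavin, Polyakov and Zamolodchikov (BPZ) [4] to free single-particle states. Since the free two-point function vanishes at separated points, their bra-state involves a shadow transform. They also posed the boundary scattering problem of reconstructing the particles in one hemisphere from those in the other. They observed that this cannot be done in a free theory and suggested that gravitational interactions make it possible.

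The shadow product was later refined in [5] and applied to multi-particle states in [6]. Composite primaries were constructed from the bulk Fock space in [7], and shadows were argued to appear in the OPE of unshadowed operators in [8]. Recent work has also found obstacles. Mol [9] showed that the vector created from the bulk vacuum does not determine a product of incoming and outgoing operators, although an additional particle can distinguish such products. He also showed that the crossed-channel pairing is unbounded in the bulk Hilbert norms. Li [10] showed that interacting correlators are singular at separated points, which obstructs the usual convergent expansions, and that scattering is nonlocal on the sphere. To our knowledge, it has remained open whether the interacting pairing between the hemispheres loses information.

In this paper we show that it does not, in three settings.

1. **Massless perturbation theory.** The pairing is nondegenerate to all orders and at all multiplicities if the four-point tree amplitude obeys a simple condition. Einstein gravity with minimally coupled massless bosons obeys it.
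2. **Gravity at finite coupling.** Given the leading soft theorem and a weak form of cluster decomposition, the pairing is nondegenerate if and only if no one-particle operator is null.
3. **Massive theories at finite coupling.** For a local theory of a massive scalar particle, the same equivalence follows from the Haag-Kastler axioms. The pairing is nondegenerate whenever the elastic amplitude is not identically zero.

The basic mechanism is that three particles in a small southern disc can absorb or emit any given northern particle through a $2\to2$ collision. With $n$ such triples one can read off an $n$-particle northern wavefunction. The work lies in separating this process from all others with the same southern particles. In the three settings this is done by the order in the coupling, by soft gravitons, and by causality, respectively.

Section 2 defines the operators and collects the bulk input. Section 3 constructs the boundary states and their inner product, and derives the consequences of nondegeneracy. Section 4 proves the three results and recovers the shadow product. Section 5 returns to the boundary scattering problem. Appendix A proves a factorization formula needed in the massive case.

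As in [3], inner products are bilinear and are not required to be positive. The signature is $(-+++)$, and a disc is a nonempty open region of the sphere bounded by a circle.

## 2 Bulk amplitudes

We begin with the bulk data from which the boundary states will be built. Until section 4.4 the particles are massless bosons, with a finite label $a$ for species and helicity.

### 2.1 Multi-particle operators

We use signed momenta
$$
p=\epsilon\,\omega\,q(z),\qquad q(z)=\big(1+z\bar z,\;z+\bar z,\;i(\bar z-z),\;1-z\bar z\big),\qquad \omega>0, \tag{2.1}
$$
with measure $dp=d^3p/((2\pi)^3\,2|p^0|)$ on both halves of the light cone. The operator $\mathcal O_a(p)$ creates an incoming particle for $\epsilon=+$ and annihilates an outgoing one for $\epsilon=-$.

For a disc $U$, let $\mathcal A(U)$ be the space of finite sums
$$
A=\sum_{n\ge0}\frac1{n!}\int dp_1\cdots dp_n\;f_n^{a_1\dots a_n}(p_1,\dots,p_n)\,\mathcal O_{a_1}(p_1)\cdots\mathcal O_{a_n}(p_n). \tag{2.2}
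$$
The wavefunctions $f_n$ are smooth and symmetric. They have compact support in the set where all $\omega_i>0$ and the $z_i$ are distinct points of $U$. Incoming and outgoing particles may be mixed and entangled arbitrarily. By $A=0$ we mean that every $f_n$ vanishes.

By Mellin inversion, (2.2) is a superposition of products of the conformal primaries
$$
\mathcal O^\pm_{\Delta,a}(z,\bar z)=\int_0^\infty d\omega\,\omega^{\Delta-1}\mathcal O_a(\pm\omega q(z)),\qquad \Delta=1+i\lambda, \tag{2.3}
$$
with coefficients that decrease rapidly in the real parameters $\lambda$.

The correlator $\langle A\rangle$ is the full $\mathcal S$-matrix element, including disconnected parts, integrated against the wavefunctions. We take correlators to be Poincaré invariant distributions at distinct points, with $\langle 1\rangle=1$. If $U$ and $V$ are disjoint, $\langle AB\rangle$ is then defined for all $A\in\mathcal A(U)$ and $B\in\mathcal A(V)$.

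### 2.2 Poincaré generators

The Lorentz generators act on a primary of weights $(h,\bar h)$ as $L_n=z^{n+1}\partial_z+h(n+1)z^n$ for $n=0,\pm1$, and likewise for $\bar L_n$. Translation generators multiply the wavefunctions by
$$
P_{k,l}=\sum_i\epsilon_i\omega_i\,z_i^{k+1/2}\bar z_i^{\,l+1/2},\qquad k,l=\pm\tfrac12 . \tag{2.4}
$$
Each of these ten generators $G$ preserves $\mathcal A(U)$ and obeys the Ward identity
$$
\langle (GA)B\rangle+\langle A(GB)\rangle=0. \tag{2.5}
$$

Let $I$ be the rotation by $\pi$ about the $X^1$ axis. It sends $(z,\omega)$ to $(1/z,\omega|z|^2)$. It therefore exchanges the hemispheres $D_N=\{|z|<1\}$ and $D_S=\{|z|>1\}$, and satisfies
$$
I^2=1,\qquad IL_nI=-L_{-n},\qquad I\bar L_nI=-\bar L_{-n},\qquad IP_{k,l}I=P_{-k,-l}. \tag{2.6}
$$

### 2.3 Four-point amplitudes

A *triple* $k$ will mean three signed momenta at distinct points, and $K$ will denote their sum. We need two kinematic facts.

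First, up to three null vectors at distinct points are linearly independent. A connected amplitude at distinct points therefore has at least four legs.

Second, given $p$ and a disc $V$ not containing its point, there is a triple in $V$ with $K=-p$. To find one, draw a circle through the point of $p$ that meets $V$, and choose three points of $V$ on it. The four null vectors lie in a three-dimensional subspace and so satisfy a linear relation, in which no coefficient vanishes. Two coefficients are positive and two negative, since a positive sum of nonparallel future null vectors is timelike. This is the familiar concyclic kinematics of $2\to2$ scattering [11].

In perturbation theory a correlator is a sum of products of connected amplitudes, each conserving momentum. We normalize the coupling $\kappa$ so that a connected $r$-point amplitude is a formal power series beginning at order $\kappa^{r-2}$ or later. In gravity $\kappa^2=32\pi G$. The leading four-point term is
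$$
i\kappa^2(2\pi)^4\delta^4(p+K)\,M_{ab}(p,k), \tag{2.7}
$$
where $b$ collects the three labels of the triple and $M$ is smooth at distinct points. We will never need the values of the other terms. They may be renormalized and infrared subtracted in any Poincaré invariant scheme that makes them distributions.

Our condition on the theory is that for every $p$, every disc $V$ not containing its point, and every vector $c^a\neq0$,
$$
c^aM_{ab}(p,k)\neq0\quad\text{for some }b\text{ and some triple }k\text{ in }V\text{ with }K=-p. \tag{2.8}
$$
This clearly holds in massless $\phi^4$ theory.

It also holds in Einstein gravity with any number of minimally coupled massless scalars and gauge bosons. For incoming $p$, consider the Compton process $a+\text{graviton}\to a'+\text{graviton}$. Give both gravitons the same helicity, with the sign of the helicity $J$ of $a'$ (either sign if $J=0$). The tree amplitude is [12]
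$$
|M|\;\propto\;\delta_{aa'}\,\frac{s^{1+|J|}\,|u|^{1-|J|}}{|t|},\qquad |J|=0,1,2, \tag{2.9}
$$
where $t$ is the momentum transfer between the gravitons. This is diagonal and nonzero at all distinct points, so (2.8) follows. For outgoing $p$ one uses the reversed process.

## 3 Boundary states

In this section we define states and their inner product directly from the interacting correlators. We then isolate the one dynamical property on which the state-operator correspondence depends.

### 3.1 BPZ inner product

The state created on the equator by $A\in\mathcal A(D_N)$ is the collection of its overlaps with all southern insertions,
$$
|A\rangle:\;B\mapsto\langle AB\rangle,\qquad B\in\mathcal A(D_S). \tag{3.1}
$$
Following BPZ, we pair two northern operators by moving one of them to the south:
$$
(A',A)=\langle (IA')\,A\rangle . \tag{3.2}
$$
This is symmetric, because correlators are invariant under $I$ and $I^2=1$.

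The Ward identity gives $(A',GA)=-(IGI\,A',A)$. Using (2.6) we obtain
$$
L_n^\dagger=L_{-n},\qquad \bar L_n^\dagger=\bar L_{-n},\qquad P_{k,l}^\dagger=-P_{-k,-l}. \tag{3.3}
$$
The first two relations are those of the shadow product [3,5]. Here they hold at every multiplicity in the interacting theory, and the translations also close under the adjoint.

In a free theory, however, (3.2) has rank one, since every correlator with insertions at distinct points vanishes. The issue is how much of this degeneracy interactions remove.

### 3.2 State-operator correspondence

Call $A$ *$V$-null* if $\langle AB\rangle=0$ for all $B\in\mathcal A(V)$. We say that the theory has *no null states* if, for every pair of disjoint discs $U$ and $V$,
$$
A\in\mathcal A(U)\ \text{ is }V\text{-null}\quad\Longrightarrow\quad A=0. \tag{3.4}
$$
Taking $U=D_N$ and $V=D_S$ shows that the map $A\mapsto|A\rangle$ is then injective and the inner product (3.2) is nondegenerate.

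The same property supplies the converse direction, from states to operators. Let $W\subset D_N$ be an arbitrarily small disc, and let $B_1,\dots,B_r\in\mathcal A(D_S)$ be linearly independent. The map
$$
\mathcal A(W)\to\mathbb C^r,\qquad A\mapsto\big(\langle AB_1\rangle,\dots,\langle AB_r\rangle\big) \tag{3.5}
$$
is onto. Otherwise a nontrivial combination of the $B_i$ would be $W$-null, contradicting (3.4).

Thus any linear functional on $\mathcal A(D_S)$ can be matched exactly, on any finite set of southern operators, by an insertion in $W$. In other words, *the states created in any neighborhood of a point are weakly dense in the space of all states.* This is a celestial analog of the Reeh-Schlieder theorem [13].

In perturbation theory, operators are formal Laurent series in $\kappa$ with coefficients in $\mathcal A(U)$. The same statements then hold with $\mathbb C$ replaced by the field of formal Laurent series.

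## 4 Absence of null states

We now establish (3.4). The three arguments, in sections 4.1, 4.3 and 4.4, are independent of one another.

### 4.1 Perturbation theory

Assume (2.8), and first let $A\in\mathcal A(U)$ be independent of $\kappa$. We pair it with $3n$ particles at distinct points of $V$, grouped into triples $k_1,\dots,k_n$ with sums $K_1,\dots,K_n$. Call such a configuration *generic* if

- no nonempty subset of the $3n$ momenta sums to zero, and
- no three of the momenta, other than one of the given triples, have a null sum.

These are open conditions.

Near a generic configuration, consider a term in the correlator with $l$ legs from $A$ and $c$ connected components. By the first condition, each component contains a leg from $A$. By section 2.3, each has at least four legs. Hence
$$
c\le l,\qquad 4c\le l+3n. \tag{4.1}
$$
The order of this term in $\kappa$ is at least
$$
l+3n-2c\;=\;2n+\tfrac23\,(l-c)+\tfrac13\,(l+3n-4c)\;\ge\;2n. \tag{4.2}
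$$

Equality requires $l=c=n$. Every component is then a four-point tree with exactly one leg from $A$. Its other three momenta have a null sum, so by the second condition they form one of the given triples. The $n!$ assignments of legs to triples cancel the $1/n!$ in (2.2). Using $\int dp\,(2\pi)^4\delta^4(p+K)=2\pi\delta(K^2)$, we find
$$
\Big\langle A\prod_{i=1}^n\mathcal O_{b_i}(k_i)\Big\rangle=\kappa^{2n}\,f_n^{a_1\dots a_n}(-K_1,\dots,-K_n)\prod_{i=1}^n2\pi i\,\delta(K_i^2)\,M_{a_ib_i}(-K_i,k_i)+O(\kappa^{2n+1}). \tag{4.3}
$$
Here $\mathcal O_b(k)$ is the product of the three operators in a triple.

We must check that there are enough generic configurations to detect $f_n$. Suppose $f_n(p_1,\dots,p_n)\neq0$. After slightly changing the energies, we may assume that no nonempty subset of the $p_i$ sums to zero. Choose disjoint discs $V_i\subset V$. By (2.8), the covectors $M_{\cdot\,b}(p_i,k)$ with $k$ in $V_i$ span the dual of the label space, so their tensor products also span. There are therefore triples $k_i$ in $V_i$ with $K_i=-p_i$ and
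$$
f_n^{a_1\dots a_n}(p_1,\dots,p_n)\prod_iM_{a_ib_i}(p_i,k_i)\ne0. \tag{4.4}
$$

We now perturb these triples at fixed $K_i$. The tangent spaces to the light cone at two nonparallel momenta together span $\mathbb R^4$. By the implicit function theorem, any one member $p'$ of a triple can therefore be moved freely on the cone while the other two compensate. Genericity could fail in three ways.

- A union of complete triples could sum to zero. Our choice of the $p_i$ excludes this.
- A subset containing only part of some triple could sum to zero. That part sums to $p'$ or $K_i-p'$ for some member $p'$, so moving $p'$ removes the zero.
- Three momenta not all in one triple could have a null sum. One of them, $p'$, is the only one from its triple. The other two have a sum $Q$ with $Q^2\neq0$, so rescaling $p'$ makes $2p'\cdot Q+Q^2$ nonzero.

There are finitely many conditions, so an arbitrarily small perturbation makes the configuration generic while preserving (4.4). The leading term of (4.3) is then a nonzero distribution. For $n=0$ the corresponding statement is $\langle A\rangle=f_0+O(\kappa)$.

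Finally let $A=\sum_{j\ge j_0}\kappa^jA_j$, where $A_{j_0}$ has a nonzero $n$-particle wavefunction. By (4.2), only $A_{j_0}$ contributes to the correlator above at order $\kappa^{j_0+2n}$, and we have just seen that its contribution is nonzero.

We conclude that **a theory obeying (2.8), in particular Einstein gravity with minimally coupled massless bosons, has no null states to all orders of perturbation theory.**

The argument is constructive. Equation (4.3) determines each wavefunction of $A_{j_0}$ on a dense set, and hence everywhere. In gravity one simply divides by a product of Compton amplitudes. Subtracting the state of $\kappa^{j_0}A_{j_0}$ and repeating recovers $A$ order by order.

### 4.2 Recovering the shadow product

The bra-states of [3] are linear functionals on northern operators. By section 3.2 they are weak limits of unshadowed southern states. For one particle, at leading order, we can exhibit such a state explicitly.

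Let $\ell_a(p)$ be a smooth function of northern momentum with compact support, and let $V\subset D_S$ be any disc. By (2.8) and compactness, there is a symmetric test function $\varrho\geq0$ on triples in $V$ such that the matrix
$$
N_{aa'}(p)=\frac1{3!}\sum_b\int dk\,\varrho(k)\,(2\pi)^4\delta^4(p+K)\,M_{ab}\overline{M_{a'b}} \tag{4.5}
$$
is positive definite on the support of $\ell$. Let $T$ be the three-particle operator whose wavefunction on $K^2=0$ is
$$
g^b(k)=-\frac{i}{\kappa^2}\,\varrho(k)\sum_{a'}\overline{M_{a'b}(-K,k)}\,\big(N^{-1}\ell\big)_{a'}(-K), \tag{4.6}
$$
extended smoothly away from that surface. Inserting this in (2.7) gives
$$
\langle\mathcal O_a(p)\,T\rangle=\ell_a(p)+O(\kappa). \tag{4.7}
$$

For a scalar and a southern point $w$, take $\ell=(\omega|z-w|^2)^{-\Delta}$ times a cutoff equal to one on a large compact set of incoming northern momenta. As the cutoff is removed, the leading term of (4.7) becomes, in the conformal basis,
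$$
\int_0^\infty d\omega\,\omega^{\Delta'-1}\,\ell=\frac{2\pi\,\delta(\lambda'-\lambda)}{|z-w|^{2\Delta}}. \tag{4.8}
$$
Up to normalization this is the shadow two-point function of [3]. Its derivatives give the inner products of descendants. At this order, a northern particle sees the shadow operator as a limit of composites of three ordinary southern operators.

### 4.3 Gravity at finite coupling

At finite coupling we cannot sort processes by powers of $\kappa$. In gravity, soft gravitons can do the sorting instead. We assume that correlators exist as in section 2.1 and have the following two properties.

**Soft theorem** [14]. Let $S_w$ multiply wavefunctions by
$$
S_w=\sum_i\epsilon_i\omega_i\,\frac{\bar w-\bar z_i}{w-z_i}. \tag{4.9}
$$
If a test function $\varphi$ is supported in a disc $W$ free of the insertions of an operator $F$, there are one-graviton operators $G_j\in\mathcal A(W)$ with $\langle G_jF\rangle\to\int d^2w\,\varphi(w)\langle S_wF\rangle$. The opposite helicity gives $\overline{S_w}$.

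**Cluster decomposition.** Divide the legs of a correlator into groups. There are smooth functions $\Lambda_R$ of the momenta alone such that $\Lambda_R$ times the correlator converges, as a distribution at distinct points, to the product of the correlators of the groups.

In the usual cluster property [15], $\Lambda_R$ is the phase that translates the groups far apart. We allow any label-independent factor, in order to leave room for long-range forces.

Let $A\in\mathcal A(U)$ be $V$-null, and choose a frame with $\infty\in V$. Take $B\in\mathcal A(V)$ and $w\in V$ away from the insertions of $B$. The soft theorem gives
$$
\langle(S_wA)B\rangle+\langle A(S_wB)\rangle=0. \tag{4.10}
$$
The second term vanishes because $S_wB\in\mathcal A(V)$. The first has the form $\bar w\,\alpha(w)-\beta(w)$, where $\alpha$ and $\beta$ are holomorphic on $V$ and $\alpha$ is the correlator with $A$ multiplied by $\sum_i\epsilon_i\omega_i/(w-z_i)$.

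Applying $\partial_{\bar w}$ shows that $\alpha$ vanishes on an open set, and hence on all of $V$. Expanding at $w=\infty$, we learn that $V$-null operators remain $V$-null when multiplied by any of the moments
$$
\mu_j=\sum_i\epsilon_i\omega_i\,z_i^j,\qquad j=0,1,2,\dots \tag{4.11}
$$
The same holds for $\bar\mu_j$, and by iteration for every polynomial in the $\mu_j$ and $\bar\mu_j$.

These moments resolve the individual particles, as in Prony's method. (A related two-particle statement about supertranslation charges appears in [9].) Suppose $A$ has at most $N$ particles, and put $\mu=(\mu_0,\dots,\mu_{2N-1})$.

The measures $\sum_i\epsilon_i\omega_i\delta_{z_i}$ of two different unordered momentum configurations differ by a nonzero measure on at most $2N$ points. By the Vandermonde determinant, the configurations have different $\mu$. Moreover,
$$
\delta\mu_j=\sum_i\epsilon_i\big(z_i^j\,\delta\omega_i+jz_i^{j-1}\omega_i\,\delta z_i\big), \tag{4.12}
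$$
so the confluent Vandermonde determinant shows that $d\mu$ is injective.

Thus $\mu$ embeds a neighborhood of the compact support of $A$, modulo permutations, into $\mathbb C^{2N}$. Every smooth symmetric function $\xi$ of the momenta agrees on that support with a smooth function of $\mu$ and $\bar\mu$. The latter can be approximated by polynomials together with all its derivatives, as in Nachbin's theorem [16]. It follows that $\xi A$ is $V$-null. Since $\xi$ can be chosen independently at each particle number, we may assume that $A$ has exactly $n$ particles. The case $n=0$ is settled by $B=1$.

For $n\geq1$, choose disjoint discs $V_i\subset V$ and operators $T_i\in\mathcal A(V_i)$ of definite particle number. We have $\langle(\xi A)(\eta\,T_1\cdots T_n)\rangle=0$ for all smooth functions $\xi$ and $\eta$ of the momenta in $U$ and $V$, with symmetrization understood. Sums of products $\xi\eta$ are dense in the smooth functions of all the momenta. Hence
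$$
\langle\Lambda_R\,A\,T_1\cdots T_n\rangle=0. \tag{4.13}
$$
Group the $i$th leg of $A$ with $T_i$ and let $R\to\infty$. The result is
$$
\int dp_1\cdots dp_n\,f_n^{a_1\dots a_n}(p_1,\dots,p_n)\prod_i\langle\mathcal O_{a_i}(p_i)T_i\rangle=0. \tag{4.14}
$$

If (3.4) holds for one-particle operators, the distributions $\langle\mathcal O_a(p)T_i\rangle$ separate test functions as $T_i$ varies. Applying this to one variable at a time in (4.14) gives $f_n=0$.

Hence, **given the soft theorem and cluster decomposition, there are no null states if and only if there are no one-particle null states.**

### 4.4 Massive particles at finite coupling

With a mass gap, the required factorization can be derived from locality. We assume the following standard axioms [17].

- There is a Poincaré covariant net of local operator algebras that commute at spacelike separation.
- The vacuum $\Omega$ is unique and cyclic.
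- The rest of the spectrum consists of the mass shell of one spinless particle of mass $m>0$, and of positive-energy states of mass at least $m'>m$.

Correlators are overlaps of Haag-Ruelle scattering states. Asymptotic completeness is not assumed.

The velocity $\mathbf v=\mathbf p/p^0$ lies in the open unit ball, whose boundary is the celestial sphere. Lorentz transformations act projectively on this ball. We identify each disc with the open *cap* of the ball cut off by the plane of its boundary circle. In particular $D_N$ consists of the north-moving particles, $v^3>0$. We define $\mathcal A(U)$ by (2.2), with compact support at distinct velocities in the cap. Section 3 then applies unchanged.

We write $\mathcal O(\psi)=\int dp\,\psi(p)\mathcal O(p)$. For an operator $T$ with total signed momentum $K$, its spacetime translate is $T_x=e^{-iK\cdot x}T$.

**Factorization.** Let $\mathbf n=(0,0,-1)$, and let $\perp$ denote components orthogonal to $\mathbf n$. Appendix A shows that for every $0<d<1$ there is a number $r=r(d)\in(0,d)$ with the following property. Suppose that, on the supports of the wavefunctions,

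- the incoming velocities of an operator $C$ obey $|\mathbf w_\perp|>d$, and its outgoing velocities obey $|\mathbf w-\mathbf n|>d$;
- $\psi$ is incoming, with $|\mathbf v|<r$;
- all velocities of $T$ obey $|\mathbf u-\mathbf n|<r$, and $K^0<-m/2$.

Then as $x^0=-\tau\to-\infty$, uniformly in $|\mathbf x|\le r\tau$,
$$
\begin{aligned}
\langle\mathcal O(\psi)\,C\,T_x\rangle&=\langle\mathcal O(\psi)T_x\rangle\,\langle C\rangle+O(\tau^{-\infty}),\\
\langle C\,T_x\rangle&=O(\tau^{-\infty}).
\end{aligned}\tag{4.15}
$$
Here $O(\tau^{-\infty})$ means decay faster than every power. The first formula extends linearly to entangled wavefunctions of the particle $\psi$ and the particles of $C$. Physically, the fast probe $T_x$ absorbs one incoming particle in the far past without disturbing the others.

**Reduction to one particle.** Assume (3.4) for one-particle operators. We prove it for all $U$ and $V$ by induction on the maximal particle number of $A$, the case of constants being trivial. Let $A$ be $V$-null and suppose that it contains incoming particles. Let $\mathcal K$ be the compact set of all incoming velocities that occur in the supports of its wavefunctions.

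*Choice of frame.* We first aim the probe so that it only grazes $\mathcal K$. Any point of the disc $V$ lies outside the convex hull of $\mathcal K$, so some supporting plane of $\mathcal K$ passes through it. This plane contains an interior point of the ball and so cuts the sphere transversally. Nearby supporting planes therefore also meet the disc.

The support function of $\mathcal K$ is convex, and hence differentiable on a dense set of normal directions. In those directions the supporting plane touches $\mathcal K$ at exactly one point. There is thus a line that passes through the disc $V$ and meets $\mathcal K$ at a single point.

By a Lorentz transformation we take that point to be $\mathbf v=0$ and the point of the disc to be $\mathbf n$. Compactness then gives
$$
\inf\{|\mathbf w_\perp|:\mathbf w\in\mathcal K,\ |\mathbf w|\ge\rho\}>0\qquad\text{for every }\rho>0. \tag{4.16}
$$
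Fix also a cap $V'\subset V$ whose closure misses the 3-axis.

*Isolating one particle.* Choose $\rho>0$ so that, in every configuration in the support of $A$, any two velocities are at least $2\rho$ apart. Choose $d_1$ so that $|\mathbf w_\perp|>d_1$ on $V'$ and on $\mathcal K\cap\{|\mathbf w|\geq\rho\}$, and so that all velocities of $A$ are farther than $d_1$ from $\mathbf n$. Set $r_1=\min(r(d_1),\rho)$.

Let $\theta(p)$ be a smooth function supported on incoming momenta with $|\mathbf v|<r_1$, and equal to one for those with $|\mathbf v|\le r_1/2$. At most one particle of a configuration lies in the support of $\theta$. On the support of $A$ we therefore have
$$
1=\sum_i\theta(p_i)+\prod_i\big(1-\theta(p_i)\big). \tag{4.17}
$$

In the term $\theta(p_i)$, all other particles have $|\mathbf w|>\rho$, so the first line of (4.15) applies with $d=d_1$. In the last term, all incoming particles have $|\mathbf w|\ge r_1/2$. By (4.16), the second line of (4.15) applies with some $d_2\le d_1$.

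Put $r_2=\min(r_1/2,r(d_2))$, and choose a cap $V''\subset V$ within distance $r_2$ of $\mathbf n$. It is disjoint from $V'$. Take any $B\in\mathcal A(V')$, and any $T\in\mathcal A(V'')$ supported on $K^0<-m/2$. Since $BT_x\in\mathcal A(V)$, for $|\mathbf x|\le r_2\tau$ we obtain
$$
0=\langle A\,B\,T_x\rangle=\langle\mathcal O(\psi_B)T_x\rangle+O(\tau^{-\infty}),\qquad \psi_B(p)=\theta(p)\,\langle A_pB\rangle. \tag{4.18}
$$
Here $A_p$ is the operator whose $(n-1)$-particle wavefunction is $f_n(p,\,\cdot\,)$. The function $\psi_B$ is smooth, and $r_2$ does not depend on $B$ or $T$.

*Removing the error term.* Scattering states have Fock norms, so the functional $\psi\mapsto\langle\mathcal O(\psi)T\rangle$ is given by a square integrable function $\ell$. By translation invariance,
$$
F(x)\equiv\langle\mathcal O(\psi_B)T_x\rangle=\int dp\,\ell(p)\,\psi_B(p)\,e^{ip\cdot x}. \tag{4.19}
$$
This is a bounded solution of the Klein-Gordon equation. As in the LSZ reduction [18], we integrate it against a wave packet. For an incoming test function $\chi$ supported in $|\mathbf v|<r_2/2$, and for every $\tau$,
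$$
\langle\mathcal O(\chi\psi_B)T\rangle=\int_{x^0=-\tau}d^3x\;\check\chi(x)F(x),\qquad \check\chi(x)=\int\frac{d^3p}{(2\pi)^3}\,\chi(p)\,e^{-ip\cdot x}. \tag{4.20}
$$

Inside $|\mathbf x|\le r_2\tau$, the function $F$ is $O(\tau^{-\infty})$ by (4.18). Outside, the $L^1$ norm of $\check\chi$ is $O(\tau^{-\infty})$ by nonstationary phase. The left side of (4.20) is independent of $\tau$, so it vanishes.

Energy conservation allows only the part of $T$ with $K^0\le-m$ to contribute to that left side. The restriction $K^0<-m/2$ can therefore be dropped. Thus $\mathcal O(\chi\psi_B)$ is $V''$-null, and the one-particle hypothesis gives $\chi\psi_B=0$.

Since $B$ and $\chi$ were arbitrary, $A_p$ is $V'$-null for all incoming $p$ with $|\mathbf v|<r_2/2$. By induction $A_p=0$ for all such $p$. This contradicts $0\in\mathcal K$, so $A$ contains no incoming particles.

Reflecting spacetime by $x\to-x$ and passing to the conjugate Hilbert space preserves the axioms and exchanges incoming with outgoing states. The same argument then shows that $A$ contains no outgoing particles. Hence $A$ is a constant, which must be zero. This completes the induction.

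**One-particle operators.** We use a known analyticity result. Near each physical point above threshold, the connected elastic amplitude is the boundary value, from $\operatorname{Im}s>0$, of a function analytic in $s$ and $t$ [19,20]. Consequently, if it vanishes on a nonempty open set of physical configurations, it vanishes identically (see also [21]).

Suppose $\mathcal O(\psi)$ is $V$-null and $\psi(p)\neq0$ for some incoming $p$. The outgoing case is the same. In the rest frame of $p$, send in a particle of energy $E$ aimed at a point of the disc $V$. Let the pair scatter through a right angle in its center-of-mass frame. Each outgoing particle then has energy $(E+m)/2$ and transverse momentum $\sqrt{m(E-m)/2}$. For large $E$, the velocities of the projectile and the two outgoing particles are distinct and lie in the cap $V$.

Momentum conservation determines $p$ from this triple. Every test function on the momentum-conserving manifold, supported near this configuration, is therefore of the form $\psi(p)g(k)$. Since $\mathcal O(\psi)$ is $V$-null, the elastic amplitude vanishes near the configuration, and hence everywhere.

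We have shown that **under the stated axioms there are no null states if and only if there are no one-particle null states, and that this is the case whenever the connected elastic amplitude is not identically zero.**

## 5 Boundary scattering

The map $A\mapsto|A\rangle$ takes the joint wavefunction of all north-moving particles, incoming and outgoing, to a distributional wavefunction of the south-moving ones. It gives a precise meaning to the boundary $\mathcal S$-matrix proposed in [3]. In a free theory it has rank one. Under the conditions of section 4 it is injective and has weakly dense range, and this remains true when either hemisphere is shrunk to an arbitrarily small disc.

This confirms, to all orders of perturbation theory, the expectation of [3] that gravity allows one hemisphere to be reconstructed from the other. It also shows that long-range forces are unnecessary, since in the massive scalar theory any elastic scattering suffices. In particular, mixed products of incoming and outgoing operators, which can annihilate the bulk vacuum [9], are faithfully represented by their boundary states.

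The results have definite limits. We have considered finitely many particles at distinct points, with compactly supported wavefunctions. The density statement is in the weak topology. We claim neither a bound in the bulk Hilbert norms nor a convergent expansion in descendants at a point, both of which face the obstructions in [9,10]. The finite-coupling statement for gravity is conditional on the existence of infrared-finite correlators with the properties listed in section 4.3. The massive result depends only on the axioms, although no interacting 4D model of them has been rigorously constructed, to our knowledge.

In summary, interactions supply the correlations between separated points that the shadow transform supplies in the free theory. The $\mathcal S$-matrix itself then defines a nondegenerate BPZ inner product, and a boundary state retains the full multi-particle wavefunction inside its circle.

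## A Factorization of a fast probe

Here we prove (4.15). It is a statement of the macrocausal type [22], which in this geometry can be derived from locality and the spectrum alone.

### A.1 Haag-Ruelle operators

We use the following standard facts [17,23]. Fix a Lorentz frame. For each smooth, compactly supported one-particle wavefunction $\psi$ there is a bounded operator $\Phi_t(\psi)$. It is obtained by integrating an almost local operator over the slice at time $t$ against the Klein-Gordon solution with data $\psi$. It has these properties.

1. $\Phi_t(\psi)\Omega=\psi$ for all $t$, so $\dot\Phi_t(\psi)\Omega=0$.
2. Its four-momentum transfer can be confined to any prescribed neighborhood of the support of $\psi$.
3. Fix $c>0$ and let $R\ge\max(1,c|t|)$. The norms of $\Phi_t$ and $\dot\Phi_t$ are bounded by a power of $R$. Up to $O(R^{-\infty})$ in norm, they are integrals of local operators within distance $R$ of the points $(t,t\mathbf v)$, where $\mathbf v$ ranges over the velocities of $\psi$. Each estimate involves finitely many derivatives of $\psi$.
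4. For disjoint velocity supports, $\prod_j\Phi_t(\psi_j)\Omega$ converges as $t\to\mp\infty$ to the incoming or outgoing state. The limits do not depend on the frame.

The *beam* of a packet translated to $x$ is the union of the straight lines through $x$ with the velocities of that packet. From now on, positions are measured in units of $\tau$.

Suppose several packets have disjoint velocity supports, and their beams are disjoint on a spacelike hyperplane and everywhere to its past. Place their operators on that hyperplane, using its rest frame. Their product then creates the incoming state up to $O(\tau^{-\infty})$.

To see this, differentiate the product in $t$. In unscaled coordinates the beams are separated by at least a constant times $\tau+|t|$. Each $\dot\Phi$ can therefore be commuted through to annihilate $\Omega$, at a cost $O((\tau+|t|)^{-\infty})$. Integrating from $t=-\infty$ gives the claim. The same holds for outgoing states, with the past replaced by the future.

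### A.2 Geometry

Call the particles of $C$ *spectators* and those of $T$ *probes*. First take all wavefunctions to be products of packets with disjoint velocity supports.

The beams of $\psi$ and of the spectators pass through the origin. With $x=-\tau(1,\mathbf a)$ and $|\mathbf a|\le r$, the probe beams consist of the lines
$$
y(s)=(s-1,\;s\mathbf u-\mathbf a). \tag{A.1}
$$
We slice spacetime by the level sets of
$$
\sigma(y)=y^0+(1-\delta)\,y^3, \tag{A.2}
$$
which are spacelike but nearly null. We choose $\delta\le 1/4$ small in terms of $d$. We then choose $r$ and a further parameter $\varepsilon>0$ small in terms of $\delta$ and $d$.

Along a probe line, $\sigma=-1+O(r)$ at $s=0$, and $d\sigma/ds\in[\delta,\delta+r]$. The slices $\sigma=-1\pm\delta$ are therefore crossed at $s=\pm1+O(r/\delta)$. The slice $\sigma=\varepsilon$ is crossed between $s=1/(2\delta)$ and $s=3/\delta$. We need four facts.

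**(i) All incoming beams are disjoint for $\sigma\le-1-\delta$.** Beams with a common vertex meet only at that vertex, which lies outside this region. In the region a probe has $s\le-1/2$, and
$$
\frac{\mathbf y}{y^0}=\frac{|s|\,\mathbf u+\mathbf a}{|s|+1}. \tag{A.3}
$$
The transverse part of this vector has length at most $r<d$, so the probe misses the spectators. Its total length is at least $(1-r)/3-r>r$, so the probe also misses $\psi$.

**(ii) All outgoing beams are disjoint for $\sigma\ge\varepsilon$.** Here a probe has
$$
\frac{\mathbf y}{y^0}=\mathbf u+\frac{\mathbf u-\mathbf a}{s-1}. \tag{A.4}
$$
This is within $r+8\delta<d$ of $\mathbf n$, so the probe misses the outgoing spectators.

**(iii) The outgoing probe beams for $-1+\delta\le\sigma\le\varepsilon$ are spacelike to the outgoing spectator beams at $\sigma=\varepsilon$.** At $r=0$ we have $y(s)^2=2s-1\ge1$ on the compact range $1\le s\le3/\delta$. The spectators lie within $O(\varepsilon/\delta)$ of the origin. The claim follows by continuity for small $r$ and $\varepsilon$.

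**(iv) The outgoing probe beams at $\sigma=-1+\delta$ are spacelike to the incoming spectator beams at $\sigma=-1-\delta$.** At $r=0$ these probes are at $(0,\mathbf n)$. A spectator is at
$$
-\frac{1+\delta}{1+(1-\delta)w^3}\,(1,\mathbf w). \tag{A.5}
$$
At $\delta=0$ both points lie on the null plane $y^0+y^3=-1$. Their squared separation is then purely transverse, and equals $|\mathbf w_\perp|^2/(1+w^3)^2\ge d^2/4$. The set $|\mathbf w|\le1$, $|\mathbf w_\perp|\ge d$ is compact, and $1+w^3\ge d^2/2$ on it. The separation therefore stays uniformly spacelike for small $\delta$ and $r$.

The parameters $\delta$, $r$ and $\varepsilon$ depend only on $d$. This defines $r(d)$.

### A.3 Evaluating the correlator

Define the following products of Haag-Ruelle operators, in the rest frame of the slices (A.2).

| Operator | Particles | Slice |
|---|---|---|
| $Z_-$ | incoming spectators | $\sigma=-1-\delta$ |
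| $Y_-$ | incoming probes, and $\psi$ if present | $\sigma=-1-\delta$ |
| $Y_+$ | outgoing probes | $\sigma=-1+\delta$ |
| $Z_+$ | outgoing spectators | $\sigma=\varepsilon$ |

Write $\simeq$ for equality up to $O(\tau^{-\infty})$, uniformly in $\mathbf a$. Polynomially growing operator norms do not affect such errors.

By (i), the incoming state is $\simeq Z_-Y_-\Omega$. By (ii), the outgoing state is created by placing all outgoing operators at $\sigma=\varepsilon$.

Now hold $Z_+$ fixed and move the outgoing probes together back to $\sigma=-1+\delta$. Throughout this motion $s\geq1/2$, so the probes are spacelike to one another. By (iii) they are also spacelike to $Z_+$. Each $\dot\Phi$ can again be commuted through to the vacuum, so the outgoing state is $\simeq Y_+Z_+\Omega$.

By (iv), $Y_+^*$ commutes with $Z_-$ up to $O(\tau^{-\infty})$. The correlator is therefore
$$
\simeq\langle Z_+\Omega\,|\,Y_+^*Z_-Y_-\Omega\rangle\simeq\langle Z_+\Omega\,|\,Z_-\,Y_+^*Y_-\Omega\rangle. \tag{A.6}
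$$

In the original frame, the probes transfer a total energy below $-m/2$. For small $r$, the packet $\psi$ supplies less than $5m/4$. By property 2 we can arrange that $Y_+^*Y_-\Omega$ has energy below $m$. The only such state is the vacuum, so
$$
Y_+^*Y_-\Omega=\langle Y_+\Omega\,|\,Y_-\Omega\rangle\;\Omega. \tag{A.7}
$$
If $\psi$ is absent, the energy is negative and this vector vanishes. That proves the second line of (4.15).

If $\psi$ is present, applying section A.1 to each of the four products separately gives
$$
\langle Y_+\Omega|Y_-\Omega\rangle\simeq\langle\mathcal O(\psi)T_x\rangle,\qquad \langle Z_+\Omega|Z_-\Omega\rangle\simeq\langle C\rangle. \tag{A.8}
$$
Together with (A.6) and (A.7), this proves the first line.

It remains to treat general wavefunctions. A finite partition of unity reduces them to functions supported in products of small disjoint boxes on which the strict support inequalities still hold. A Fourier series on these boxes, multiplied by fixed cutoffs, expresses each piece as a sum of products with rapidly decreasing coefficients. By property 3, the error constants grow at most polynomially with the Fourier indices. The errors can therefore be summed, and (4.15) holds in general.
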